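\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem*{mthm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wid}{\operatorname{wd}}

\title{A combination theorem for lacunary hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analog of the Bestvina--Feighn combination theorem for lacunary hyperbolic groups, answering a question recorded by Sapir.
It involves one new hypothesis, on the speed at which the vertex groups are approximated by hyperbolic groups.
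For acylindrical splittings with undistorted edge groups, it suffices that the hyperbolicity constants be small compared to the logarithm of the injectivity radii.
We show by an example that this logarithmic threshold is sharp.
For virtually cyclic edge groups, a polynomial threshold is enough.
\end{abstract}

\tableofcontents

\section{Introduction}

Hyperbolic groups are the finitely generated groups that look like trees at all large scales.
A.Y.~Ol'shanski\u\i, D.~Osin and M.~Sapir \cite{OOS} introduced the groups for which this happens only along some sequence of scales.
These are the \emph{lacunary hyperbolic} groups, defined by having an $\R$-tree among their asymptotic cones.
Each of them is the limit of a sequence of $\delta_k$-hyperbolic groups, the $k$-th of which agrees with it on a ball of radius $R_k$, where $\delta_k=o(R_k)$.
Tarski monsters, infinite torsion groups and many infinitely presented small cancellation groups arise in this way.

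\medskip
A basic tool for building hyperbolic groups is the combination theorem of M.~Bestvina and M.~Feighn \cite{BF}.
It says that the fundamental group of a finite graph of hyperbolic groups is hyperbolic, provided that the edge groups are undistorted in the vertex groups and that hallways flare.
The second condition is automatic if the splitting is acylindrical, a case also studied in \cite{KM,Kap}.
In his list of problems, Sapir asks whether lacunary hyperbolic groups satisfy an analog of this theorem \cite[Problem~4.3]{Sap}.

\medskip
Two things were known.
A group that is hyperbolic relative to a lacunary hyperbolic subgroup is lacunary hyperbolic, but a free product of two lacunary hyperbolic groups need not be, as the factors may look like trees at unrelated scales \cite[Section~3]{OOS}.
K.~Khan then characterized the free products that are lacunary hyperbolic \cite{Khan}.
Thus a combination theorem has to ask for scales common to all the vertex groups.
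We will see that this is not enough, and identify what is missing.

\medskip
For a group $G$ with a word metric, let $h_G(t)$ be the best constant in Gromov's four point inequality, among the quadruples of diameter at most $t$.
Then $G$ is lacunary hyperbolic if and only if $\liminf h_G(t)/t=0$.
With the notation above, $h_G(R_k/4)\leq\delta_k$.
In the next three statements, $G$ is the fundamental group of a finite graph of finitely generated groups whose edge groups are undistorted in the adjacent vertex groups.
We write $h$ for the maximum of the functions $h_{G_v}$ over the vertex groups $G_v$.
The flaring condition, recalled in Definition~\ref{def: flaring}, comes with a function $H$: the $\rho$-thin hallways of girth at least $H(\rho)$ are required to flare.

\begin{mthm}[see Theorem~\ref{res: general}]
Assume that the flaring condition holds.
There exists $C$ such that for all $t,\delta\geq 1$,
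\[
h(e^{Ct})\leq\delta\quad\Longrightarrow\quad h_G(t)\leq CD\log D,\qquad\text{where } D=H(C\delta)+\delta+1 .
\]
In particular, $G$ is lacunary hyperbolic if there are $R_k\to\infty$ and $\delta_k\geq1$ with $h(R_k)\leq\delta_k$ and $(H(C\delta_k)+\delta_k)^2=o(\log R_k)$.
\end{mthm}

When $h$ is bounded, this is the Bestvina--Feighn theorem.
In the acylindrical case the function $H$ disappears from the statement.
Here an action on a tree is \emph{acylindrical} if the pointwise stabilizers of the segments of some fixed length have bounded order.

\begin{mthm}[see Theorem~\ref{res: acylindrical}]
Assume that the action of $G$ on the Bass--Serre tree is acylindrical.
There exists $\varepsilon>0$ such that if $\liminf h(t)/\log t<\varepsilon$, then $G$ is lacunary hyperbolic.
\end{mthm}

The classical acylindrical theorem therefore holds word for word as soon as the vertex groups have common approximations with $\delta_k=o(\log R_k)$.
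In the usual inductive constructions, $R_k$ is chosen after $\delta_k$ and can be taken as large as one likes, so this is easy to arrange.
For cyclic splittings much less is needed.

\begin{mthm}[see Theorem~\ref{res: cyclic}]
Assume that the action is acylindrical and that the edge groups are virtually cyclic.
If $h(R_k)\leq R_k^\alpha$ for some $\alpha<1/4$ and some sequence $R_k\to\infty$, then $G$ is lacunary hyperbolic.
\end{mthm}

R.~Coulon and V.~Guirardel proved that lacunary hyperbolic groups are Hopfian \cite{CG}.
So whenever one of these three criteria applies, $G$ is Hopfian.

\medskip
A hypothesis on the speed cannot be avoided, even for a graph with a single vertex.
Moreover, the logarithm in the second theorem is the right order of magnitude.

\begin{mthm}[see Theorem~\ref{res: example}]
There exists a lacunary hyperbolic group $A$ with $\liminf h_A(t)/\log t<\infty$, and an acylindrical HNN extension of $A$ over undistorted free subgroups of rank $3$, which is not lacunary hyperbolic.
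\end{mthm}

We do not know the best thresholds in the first and third theorems.
In particular, we do not know whether cyclic splittings require any hypothesis on the speed.

\medskip
The positive results come from the following remark.
A ball of the total space sees only a bounded part of each vertex space.
Hence it lies in a tree of \emph{balls}, and if the scale is well chosen, all these balls are $\delta$-hyperbolic.
After a rescaling, the classical theorem applies to this truncated tree with constants that no longer depend on $\delta$.
Two quantities then decide the outcome: the girth of the hallways that do not flare, and the distortion of the vertex spaces.
In our example the first one is exponential in $\delta$, which is just enough to fill the gaps between the scales.

\section{Lacunary hyperbolic groups and trees of graphs}

\subsection{Hyperbolicity at a given scale}

Unless otherwise stated, graphs are connected.
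A point of a graph is a vertex, and distances are measured with the path metric.

\begin{defi}
Given a graph $X$ and $t\geq0$, we denote by $h_X(t)$ the least $\delta\geq 0$ such that
\[
d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta
\]
whenever $\{x,y,z,w\}$ has diameter at most $t$.
The graph is \emph{$\delta$-hyperbolic} if $h_X\leq\delta$.
If $X$ is a Cayley graph of $G$, we write $h_G$ for $h_X$.
\end{defi}

The function $h_X$ is non-decreasing, satisfies $h_X(t)\leq t$, and vanishes on $[0,1)$.
We use the following standard facts, where $\delta\geq1$; see \cite{CDP}, and \cite{GS} for the constant in (H2).
\begin{itemize}
\item[(H1)] In a $\delta$-hyperbolic graph, geodesic triangles are $O(\delta)$-thin.
Conversely, if the triangles with vertices among four given points are $\delta$-thin, these points satisfy the four point inequality with constant $O(\delta)$.
\item[(H2)] In a $\delta$-hyperbolic graph, a $(K,c)$-quasi-geodesic is at Hausdorff distance $O(K^2(c+\delta))$ from any geodesic with the same endpoints.
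\item[(H3)] Let $q,q'$ be projections of $a,a'$ on a $c$-quasi-convex subset of a $\delta$-hyperbolic graph.
Then $d(q,q')\leq d(a,a')+O(c+\delta)$.
If $d(q,q')$ exceeds a suitable multiple of $c+\delta$, then $[q,q']$ lies in the $O(c+\delta)$-neighborhood of $[a,a']$.
\end{itemize}

The next criterion is well known; compare \cite[Theorem~3.4]{Khan}.

\begin{lemm}\label{res: criterion}
A finitely generated group $G$ is lacunary hyperbolic if and only if $\liminf h_G(t)/t=0$.
\end{lemm}

\begin{proof}
If $h_G(t_k)=o(t_k)$, an asymptotic cone with scaling factors $\sqrt{t_k(1+h_G(t_k))}$ is a $0$-hyperbolic geodesic space, that is, an $\R$-tree.
Conversely, assume that the cone with scaling factors $d_k$ is an $\R$-tree.
Choose quadruples that contain the identity and realize $h_G(d_k)$.
Their limit is $0$-hyperbolic, so $h_G(d_k)/d_k$ tends to $0$ along the ultrafilter.
\end{proof}

\begin{lemm}\label{res: balls}
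Let $\delta\geq1$ and $r\geq2\delta$ be integers with $h_X(2r)\leq\delta$.
The subgraph $B$ spanned by a ball of radius $r$ is $9\delta$-hyperbolic, and its path metric satisfies $d\leq d_B\leq d+8\delta$.
\end{lemm}

\begin{proof}
Let $o$ be the center, let $x,y\in B$, and let $z$ lie on a geodesic $[x,y]$ of $X$.
The four point inequality gives $d(o,z)\leq\max\{d(o,x),d(o,y)\}+2\delta$.
Thus $[x,y]\subset B$ if $x$ and $y$ are within $r-2\delta$ of $o$.
In general, first move $x$ and $y$ by at most $2\delta$ towards $o$.
This proves the estimate on $d_B$, and hyperbolicity follows.
\end{proof}

\begin{lemm}\label{res: qi}
If there is a $(K,K)$-quasi-isometric embedding $X'\to X$, then $h_{X'}(t)\leq C(1+h_X(Ct))$ for all $t\geq1$, where $C$ depends only on $K$.
\end{lemm}

\begin{proof}
We may assume that $K$ and $t$ are integers, and that $\delta=\lceil 1+h_X(6Kt)\rceil$ is less than $t$.
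Take four points of $X'$ of diameter at most $t$.
The geodesics between them are sent to quasi-geodesics in a ball of radius $3Kt$, to which Lemma~\ref{res: balls} applies.
By (H1) and (H2), the triangles they form are $O(\delta)$-thin in this ball, hence in $X'$.
We conclude with (H1).
\end{proof}

In particular, a change of generating sets affects only the constants in our statements.

\subsection{Trees of graphs}

A \emph{tree of graphs} $\cX$ over a tree $T$ consists of a graph $X_u$ for each vertex or edge $u$ of $T$, and of an \emph{incidence map} $f_{e,v}\colon X_e\to X_v$ for each endpoint $v$ of each edge $e$.
We write $d_u$ for the metric of $X_u$.
The \emph{total graph} $X$ is obtained from the disjoint union of the vertex graphs $X_v$ by adding, for each edge $e=[v,w]$ and each $z\in X_e$, a \emph{crossing edge} from $f_{e,v}(z)$ to $f_{e,w}(z)$.

Let $v,w$ be adjacent.
Points $x\in X_v$ and $x'\in X_w$ are \emph{$\rho$-linked} if some crossing edge has one endpoint within $\rho$ of $x$ in $X_v$, and the other within $\rho$ of $x'$ in $X_w$.
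A \emph{$\rho$-section} over a geodesic $(v_i)$ of $T$ is a sequence of points $x_i\in X_{v_i}$ in which consecutive terms are $\rho$-linked.

\begin{defi}\label{def: flaring}
A \emph{$\rho$-hallway} of length $2m$ is a pair of $\rho$-sections $(x_i),(y_i)$ over the same geodesic $(v_i)_{-m\leq i\leq m}$.
Put $\ell_i=d_{v_i}(x_i,y_i)$.
The \emph{girth} of the hallway is $\ell_0$.
It \emph{$\lambda$-flares} if $\max\{\ell_{-m},\ell_m\}\geq\lambda\ell_0$.

We say that $\cX$ satisfies the \emph{flaring condition} if there exist $\lambda>1$, $m\geq 1$ and a non-decreasing function $H$ such that, for all $\rho$, every $\rho$-hallway of length $2m$ and girth at least $H(\rho)$ $\lambda$-flares.
\end{defi}

We need the combination theorem for arbitrary trees of hyperbolic spaces, as proved in \cite{KS}.

\begin{theo}[Bestvina--Feighn \cite{BF}, Kapovich--Sardar \cite{KS}]\label{res: BF}
Consider a tree of graphs whose vertex and edge graphs are $\delta_0$-hyperbolic and whose incidence maps are $(K_0,K_0)$-quasi-isometric embeddings.
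If it satisfies the flaring condition, then its total graph is hyperbolic, with a constant depending only on $\delta_0,K_0,\lambda,m$ and $H$.
\end{theo}

\begin{rema}
The uniformity of the constant is a formal consequence of the rest of the statement.
Given a sequence of trees of graphs with the same parameters, join consecutive ones by an edge whose edge graph is a point.
For each $\rho$, the $\rho$-hallways of length $2m$ that use a new edge have bounded girth, so the flaring condition still holds.
The new total graph is hyperbolic and contains each of the old ones isometrically.
\end{rema}

\section{The combination theorem}\label{sec: combination}

In this section and the next, $G$ is the fundamental group of a finite graph of finitely generated groups, and each edge group is undistorted in the adjacent vertex groups.
Let $T$ be the Bass--Serre tree, and $\cX$ the usual tree of graphs over $T$, made of Cayley graphs of the vertex and edge groups.
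The group $G$ acts on the total graph $X$, freely on the vertices and with finite quotient.
So $X$ has bounded valence and is quasi-isometric to $G$.
The incidence maps are injective, and they are $(K,K)$-quasi-isometric embeddings for some integer $K$.
Recall that $h=\max_v h_{X_v}$.

The constants $C,C_0,C_1,\dots$ and those implicit in $O(\cdot)$ depend only on these data, and on the constants $\lambda,m$ of the flaring condition or the acylindricity constants.
They never depend on $\delta$, $R$, $\rho$ or on a subgraph.
Rounding up if necessary, we take $\delta$ to be a positive integer.

\subsection{Truncation}

The \emph{width} $\wid P$ of a finite subgraph $P\subset X$ is the largest diameter of a set $P\cap X_v$ for the metric $d_v$.

\begin{lemm}\label{res: width}
There exists $C_0\geq1$ such that if a path $p$ is obtained by appending an edge to a path $p'$, then $\wid p\leq C_0(\wid p'+1)$.
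In particular, paths of length $n$ have width at most $e^{O(n)}$.
\end{lemm}

\begin{proof}
Let $y\in X_v$ be the new endpoint.
The statement is clear if the new edge lies in $X_v$, or if $p'$ misses $X_v$.
Otherwise the new edge is the crossing edge of some $z\in X_e$, where $e=[w,v]$.
As $T$ is a tree, $p'$ contains the crossing edge of some $z_0\in X_e$.
We have $d_w(f_{e,w}(z),f_{e,w}(z_0))\leq\wid p'$.
Hence $y$ is within $K^2(\wid p'+K)+K$ of the point $f_{e,v}(z_0)$ of $p'$.
\end{proof}

\begin{prop}\label{res: truncation}
There exists $C_1$ with the following property.
Assume that $R\geq C_1\delta$ and $h(R)\leq\delta$.
Let $P\subset X$ be a finite connected subgraph of width at most $R/C_1$.
Then there is a tree of graphs $\cY$ over a subtree of $T$ such that:
\begin{enumerate}
\item each vertex or edge graph $Y_u$ is spanned by a ball of $X_u$ of radius at most $R/4$, and the incidence maps are restrictions of those of $\cX$;
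\item the total graph $Y$ contains $P$;
\item each $Y_u$ is $O(\delta)$-hyperbolic, and its path metric exceeds $d_u$ by at most $O(\delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{res: qi} there is an integer $C'\geq2$ such that $h_{X_u}(R/C')\leq C'\delta$ for every vertex or edge $u$.
Let $r=\max\{\wid P,2C'\delta\}$, $r_1=K(r+K)$ and $r_2=r+Kr_1+K$.
If $C_1$ is large enough, then $2r_2\leq R/C'$.

Let $T'$ be the image of $P$ in $T$.
For each edge $e$ of $T'$, choose $z_e\in X_e$ whose crossing edge is in $P$, and let $Y_e$ be the ball of radius $r_1$ about $z_e$.
It contains every $z\in X_e$ whose crossing edge is in $P$.
For each vertex $v$ of $T'$, let $Y_v$ be the ball of radius $r_2$ about a point of $P\cap X_v$.
It contains $P\cap X_v$ and the images of the adjacent $Y_e$.
The last assertion is Lemma~\ref{res: balls}.
\end{proof}

We call $\cY$ a \emph{$(\delta,R)$-truncation}.
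When working in $\cY$, we use the path metrics of the $Y_u$, all denoted by $d$.
The incidence maps of $\cY$ are $(K,O(\delta))$-quasi-isometric embeddings, so their images are $O(\delta)$-quasi-convex by (H2).
If $x,x'$ and $y,y'$ are two $\rho$-linked pairs over the same edge, then
\begin{equation}\label{eqn: linked}
d(x',y')\leq K^2d(x,y)+O(\rho+\delta).
\end{equation}

\subsection{Hallways in a truncation}

We first show that the interior of a hallway is always $O(\delta)$-thin.

\begin{lemm}\label{res: thin}
There exist $\rho_0=O(\delta)$ and $C_2$ such that the following holds in every $(\delta,R)$-truncation.
Let $(x_i),(y_i)$ be $\rho$-sections over the same geodesic of length at most $2m$.
Let $p$ be a point of a geodesic $[x_j,y_j]$, at distance at least $C_2(\rho+\delta)$ from both ends.
Then there is a $\rho_0$-section $(p_i)$ over the same geodesic with $p_j=p$.
\end{lemm}

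\begin{proof}
Let $e=[v_j,v_{j+1}]$.
Choose $z,z'\in Y_e$ whose crossing edges link $x_j$ to $x_{j+1}$ and $y_j$ to $y_{j+1}$, and a geodesic $\eta$ from $z$ to $z'$.
The two images of $\eta$ are $(K,O(\delta))$-quasi-geodesics, with endpoints $\rho$-close to $x_j,y_j$ and to $x_{j+1},y_{j+1}$ respectively.

Let $s$ be the distance from $p$ to $\{x_j,y_j\}$.
If $s$ exceeds a suitable multiple of $\rho+\delta$, then by (H1) and (H2) the point $p$ is $O(\delta)$-close to $f_{e,v_j}(q)$ for some $q\in\eta$.
By \eqref{eqn: linked}, the point $f_{e,v_{j+1}}(q)$ is at distance at least $s/K^2-O(\rho+\delta)$ from $x_{j+1}$ and $y_{j+1}$.
For the same reason as before, it is $O(\delta)$-close to a point $p_{j+1}$ of $[x_{j+1},y_{j+1}]$.
Thus $p$ and $p_{j+1}$ are $O(\delta)$-linked, and $p_{j+1}$ is at distance at least $s/K^2-O(\rho+\delta)$ from the ends.
We repeat this step at most $2m$ times in each direction.
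\end{proof}

Put $\mu=(1+\lambda)/2$.

\begin{prop}\label{res: truncation hyperbolic}
Let $\cY$ be a $(\delta,R)$-truncation and $L$ a positive integer.
Assume that every $\rho_0$-hallway of $\cY$ of length $2m$ and girth at least $L$ $\mu$-flares.
Then $Y$ is $O(D\log D)$-hyperbolic, where $D=L+\delta$.
\end{prop}

\begin{proof}
Consider a $\rho$-hallway $(x_i),(y_i)$ of length $2m$, and let $a=\lceil C_2(\rho+\delta)\rceil$.
Assume that $\ell_0\geq L+2a$.
Let $p,q\in[x_0,y_0]$ be at distance $a$ from $x_0$ and $y_0$ respectively.
Lemma~\ref{res: thin} gives $\rho_0$-sections $(p_i)$ and $(q_i)$ through them.
These form a hallway of girth $\ell_0-2a\geq L$, which $\mu$-flares.
By \eqref{eqn: linked}, $d(p_i,x_i)$ and $d(q_i,y_i)$ are $O(\rho+\delta)$.
Therefore
\begin{equation}\label{eqn: linear}
\max\{\ell_{-m},\ell_m\}\geq\mu\ell_0-O(\rho+\delta).
\end{equation}

We now rescale.
Let $Z_u$ be the graph obtained from $Y_u$ by joining any two points at distance at most $D$.
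Its metric is $\lceil d/D\rceil$.
With the same incidence maps, the $Z_u$ form a tree of graphs $\cZ$.
Since $D\geq\delta$, they are $O(1)$-hyperbolic and the incidence maps are $(K,O(1))$-quasi-isometric embeddings.
A $\kappa$-hallway of $\cZ$ is a $\kappa D$-hallway of $\cY$.
Dividing \eqref{eqn: linear} by $D$, we see that it $\frac{1+\mu}2$-flares in $\cZ$ as soon as its girth in $\cZ$ is at least $C(\kappa+1)$.
None of these parameters depends on $\delta$, $L$ or $\cY$.
By Theorem~\ref{res: BF}, the total graph $Z$ is $O(1)$-hyperbolic.

The graphs $Y$ and $Z$ have the same vertices, and $d_Z\leq d_Y\leq Dd_Z$.
For $x,y\in Y$, take a geodesic of $Z$ from $x$ to $y$, and replace each of its edges by a path of $Y$ of length at most $D$.
Call the result $\mathcal L(x,y)$.
There is $\Delta=O(D)$ such that $\mathcal L(x,y)$ always lies in the $\Delta$-neighborhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$, and has diameter at most $\Delta$ when $d_Y(x,y)\leq1$.
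By Bowditch's criterion \cite[Proposition~3.1]{Bow}, a graph with such a family of connected subgraphs is $O(\Delta\log\Delta)$-hyperbolic.
\end{proof}

To go back to $X$, note that the geodesics between points of a set of diameter at most $t$ stay within $2t$ of any point of this set.
Hence
\begin{equation}\label{eqn: back}
\text{if each ball of radius $2t$ in $X$ lies in a $\Delta$-hyperbolic subgraph, then } h_X(t)\leq\Delta .
\end{equation}
Here and below, a ball is identified with the subgraph it spans.

\begin{theo}\label{res: general}
Assume that $\cX$ satisfies the flaring condition.
There exists $C$ such that if $t,\delta\geq1$ and $h(e^{Ct})\leq\delta$, then $h_G(t)\leq CD\log D$, where $D=H(C\delta)+\delta+1$.

In particular, $G$ is lacunary hyperbolic if there are $R_k\to\infty$ and $\delta_k\geq1$ such that $h(R_k)\leq\delta_k$ and $(H(C\delta_k)+\delta_k)^2=o(\log R_k)$.
\end{theo}

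\begin{proof}
By Lemma~\ref{res: qi} it is enough to bound $h_X$.
Let $R=e^{Ct}$.
If $R<C_1\delta$, then $h_X(t)\leq t<C_1\delta$ and we are done.
Otherwise, let $P$ be a ball of radius $2t$.
Any two of its points are joined by a path of length at most $4t$.
By Lemma~\ref{res: width}, $\wid P\leq R/C_1$ if $C$ is large enough.
So $P$ lies in a $(\delta,R)$-truncation $\cY$.

A $\rho_0$-hallway of $\cY$ is a $\rho_0$-hallway of $\cX$, and the two ways of measuring the $\ell_i$ differ by $O(\delta)$.
Hence Proposition~\ref{res: truncation hyperbolic} applies with $L=H(\rho_0)+O(\delta)$, and \eqref{eqn: back} gives the estimate.
For the last assertion, take $t=(\log R_k)/C$ and use Lemma~\ref{res: criterion}.
\end{proof}

\section{Acylindrical splittings}

We keep the setting of Section~\ref{sec: combination}.
Instead of the flaring condition, we assume that there are $m\geq2$ and $c\geq1$ such that the pointwise stabilizer of every segment of length $m$ in $T$ has order at most $c$.
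We set $\lambda=2$, so that the statements above make sense.

\subsection{Distortion of the vertex graphs}

The exponential $e^{Ct}$ in Theorem~\ref{res: general} accounts for the distortion of the vertex graphs in $X$.
In the present case we can do better, by projecting along the tree.
For hyperbolic groups, the corresponding fact is the quasi-convexity of the vertex groups \cite{Kap}.

Let $\cY$ be a $(\delta,R)$-truncation and $e=[w,w']$ an edge of its tree.
For $a\in Y_w$, choose $z\in Y_e$ such that $f_{e,w}(z)$ is a projection of $a$ on $f_{e,w}(Y_e)$, and put $\pi(a)=f_{e,w'}(z)$.
This defines a map $\pi\colon Y_w\to Y_{w'}$ with the following properties, for suitable $C_3$ and $\rho_1=O(\delta)$ with $\rho_1\geq\rho_0$.
\begin{itemize}
\item[(P1)] It sends one endpoint of each crossing edge over $e$ to the other.
\item[(P2)] $d(\pi(a),\pi(b))\leq K^2d(a,b)+O(\delta)$.
\item[(P3)] If $d(\pi(a),\pi(b))\geq C_3\delta$, each point of $[\pi(a),\pi(b)]$ is $\rho_1$-linked to a point of $[a,b]$.
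\end{itemize}
Indeed, (P1) holds because incidence maps are injective, and (P2) follows from (H3).
For (P3), let $\eta$ be a geodesic of $Y_e$ between the points chosen for $a$ and $b$.
By (H2), the geodesic $[\pi(a),\pi(b)]$ is $O(\delta)$-close to $f_{e,w'}(\eta)$.
By (H2) and (H3), $f_{e,w}(\eta)$ lies $O(\delta)$-close to $[a,b]$.

\begin{prop}\label{res: short hallways}
There exists $C$ with the following property.
Assume that $h(R)\leq\delta$.
Let $N\geq\delta$ be an integer such that in every $(\delta,R)$-truncation,
\begin{equation}\tag{$\star$}
\parbox{0.8\textwidth}{two $\rho_1$-sections over the same geodesic of length $m$ have their initial points at distance at most $N$.}
\end{equation}
Then $h_G(R/CN)\leq CN\log(2N)$.
\end{prop}

\begin{proof}
Let $\cY$ be a truncation.
By $(\star)$, its $\rho_0$-hallways of length $2m$ have girth at most $N$.
Proposition~\ref{res: truncation hyperbolic} applies with $L=N+1$, so $Y$ is $O(N\log 2N)$-hyperbolic.

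\medskip
We claim that there is $\Lambda=O(N)$, with $\Lambda\geq\delta$, such that $d_v(x,y)\leq\Lambda d_Y(x,y)$ for every vertex $v$ and all $x,y\in Y_v$.
Composing the maps $\pi$ along the geodesics that end at $v$, we get a retraction $Y\to Y_v$.
It suffices to show that the images $a_0,b_0$ of two adjacent points $a,b$ are at distance $O(N)$.

If $a,b$ are joined by a crossing edge, then $a_0=b_0$ by (P1).
Otherwise they lie in the same $Y_w$.
If $w$ is at distance less than $m$ from $v$, then $d(a_0,b_0)=O(\delta)$ by (P2).
If not, let $v=v_0,\dots,v_m$ be the beginning of the geodesic from $v$ to $w$, and let $a_i,b_i$ be the images of $a,b$ in $Y_{v_i}$.
By (P2), either $d(a_0,b_0)=O(\delta)$, or $d(a_i,b_i)\geq C_3\delta$ for all $i<m$.
In the second case, (P3) shows that $a_0$ and $b_0$ are initial points of $\rho_1$-sections over $v_0,\dots,v_m$.
Then $d(a_0,b_0)\leq N$ by $(\star)$, which proves the claim.

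\medskip
Let $n_0=\lfloor R/(C_0C_1\Lambda)\rfloor$.
If $n_0=0$, the proposition is trivial because $h_G$ vanishes on $[0,1)$.
So we assume $n_0\geq1$, and in particular $R\geq C_1\delta$.
Let us show by induction that every path $p$ in $X$ of length $n\leq n_0$ has width at most $\Lambda n$.
The induction hypothesis and Lemma~\ref{res: width} give the weaker bound
\[
\wid p\leq C_0(\Lambda(n-1)+1)\leq C_0\Lambda n\leq R/C_1 .
\]
This is enough for $p$ to lie in a truncation.
The claim then improves the bound to $\Lambda n$.

It follows that every ball of radius $n_0/2$ in $X$ has width at most $\Lambda n_0\leq R/C_1$, and so lies in a truncation.
By \eqref{eqn: back}, $h_X(n_0/4)=O(N\log 2N)$.
We conclude with Lemma~\ref{res: qi}.
\end{proof}

\subsection{Arbitrary edge groups}

\begin{lemm}\label{res: counting}
Over a given geodesic of length $m$ in $T$, the $\rho$-sections of $\cX$ have at most $e^{O(\rho+1)}$ distinct initial points.
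\end{lemm}

\begin{proof}
A $\rho$-section $(x_i)$ gives a path in $X$ from $x_0$ to $x_m$, of length at most $m(2\rho+1)$, which projects onto the given geodesic.
There are at most $e^{O(\rho+1)}$ orbits of paths of such length under $G$.
An element sending one of our paths to another fixes the geodesic pointwise.
So each orbit contains at most $c$ of our paths.
\end{proof}

\begin{rema}\label{rem: flaring}
There are also finitely many orbits of geodesics of length $m$ that carry a $\rho$-section.
Thus, for each $\rho$, the $\rho$-hallways of length $2m$ have bounded girth.
In particular, an acylindrical splitting satisfies the flaring condition.
\end{rema}

\begin{theo}\label{res: acylindrical}
There exists $C$ such that if $\delta\geq1$ and $h(R)\leq\delta$, then $h_G(Re^{-C\delta})\leq e^{C\delta}$.
In particular, $G$ is lacunary hyperbolic if $\liminf h(t)/\log t<1/(2C)$.
\end{theo}

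\begin{proof}
In a truncation, let $(x_i),(y_i)$ be $\rho_1$-sections over the same geodesic of length $m$.
By Lemma~\ref{res: thin}, all but $O(\delta)$ points of $[x_0,y_0]$ are initial points of $\rho_0$-sections over this geodesic.
Lemma~\ref{res: counting} gives $d(x_0,y_0)\leq e^{O(\delta)}$.
So Proposition~\ref{res: short hallways} applies with $N=e^{O(\delta)}$.

Assume now that $h(R_k)\leq\varepsilon\log R_k$, with $R_k\to\infty$ and $0<\varepsilon<1/(2C)$.
For $t_k=R_k^{1-C\varepsilon}$ and $k$ large, we get $h_G(t_k)/t_k\leq R_k^{2C\varepsilon-1}$, which tends to $0$.
\end{proof}

\subsection{Virtually cyclic edge groups}

When the edge groups are virtually cyclic, we replace the counting argument by a Margulis lemma.
Deriving such a lemma from the structure of approximate groups is an idea of \cite{BGT}; it is used for hyperbolic spaces in \cite{BrF}.
The point here is that no packing hypothesis is needed if one accepts overlaps of length $\delta^2$.

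\begin{theo}[{Breuillard--Green--Tao \cite[Corollary~1.7]{BGT}}]\label{res: BGT}
For every $M$ there exists $n$ such that any finite non-empty subset $Q$ of a group with $|Q^2|\leq M|Q|$ is covered by $n$ left cosets of a finite-by-nilpotent subgroup.
\end{theo}

\begin{lemm}\label{res: margulis}
Assume that the edge groups are virtually cyclic and that no vertex group contains $\Z^2$.
For every $C_4$ there exists $C_5$ such that the following holds in every $(\delta,R)$-truncation with $\delta\geq C_5$.
Let $e,e'$ be edges at a vertex $v$.
If a geodesic $\sigma$ of $Y_v$ of length at least $C_5\delta^2$ lies in the $C_4\delta$-neighborhoods of both $f_{e,v}(Y_e)$ and $f_{e',v}(Y_{e'})$, then the stabilizers of $e$ and $e'$ are infinite and commensurable.
\end{lemm}

\begin{proof}
In this proof, constants may depend on $C_4$, and $C_5$ is chosen last.
Both stabilizers are infinite, as $\sigma$ is long.
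We have $R\geq C_5\delta^2$, so all the points considered below lie in the ball of radius $R/2$ in $X_v$ with the same center as $Y_v$.
By Lemma~\ref{res: balls}, we may argue as in a $9\delta$-hyperbolic space, in which $\sigma$ and its translates are $(1,O(\delta))$-quasi-geodesics.

Choose a generator $a$ of an infinite cyclic normal subgroup of the stabilizer of $e$, which moves every point of $f_{e,v}(X_e)$ by $O(1)$.
Choose $b$ in the same way for $e'$.
Let $\rho=C_6\delta$, where $C_6$ is large enough that $a^i$ and $b^i$ move every point of $\sigma$ by at most $\rho$, for $0\leq i\leq\delta$.
Let $\sigma_j$ be obtained from $\sigma$ by removing a segment of length $20j\rho$ at each end.
As long as $\sigma_j$ is non-empty, set
\[
Q_j=\{g\in G_v : d_v(gx,x)\leq\rho\ \text{ for all } x\in\sigma_j\},
\]
where $G_v$ is the stabilizer of $v$.
These sets increase with $j$, and $1\leq|Q_j|\leq e^{O(\delta)}$.

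\medskip
We claim that $|Q_j^2|=O(|Q_{j+1}|)$.
Let $x_*$ be the point of $\sigma_j$ at distance $10\rho$ from its origin.
An element $g\in Q_j^2$ moves the points of $\sigma_j$ by at most $2\rho$.
By (H1) and (H2), if $x=x_*$ or $x\in\sigma_{j+1}$, then $gx$ is $\theta$-close to $\sigma$, where $\theta=O(\delta)$ does not depend on $C_6$.
Cut $\sigma$ into intervals of length $\delta$, and sort the elements $g\in Q_j^2$ according to the interval containing a projection of $gx_*$.
This gives $O(1)$ classes.

Let $g,g'$ be in the same class, and let $x\in\sigma_{j+1}$.
Since $x$ is at least $10\rho$ beyond $x_*$, the points $gx$ and $g'x$ lie beyond $gx_*$ and $g'x_*$ along $\sigma$.
Moreover $d_v(gx_*,gx)=d_v(g'x_*,g'x)$.
Thus $d_v(gx,g'x)$ is at most a multiple of $\theta+\delta$ that does not depend on $C_6$.
For $C_6$ large enough, this is less than $\rho$, and $g^{-1}g'\in Q_{j+1}$.
The claim follows.

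\medskip
Because $|Q_j|\leq e^{O(\delta)}$, there is $j=O(\delta)$ with $|Q_{j+1}|\leq2|Q_j|$.
This requires $\sigma$ to have length $O(\delta\rho)=O(\delta^2)$ only, which we have if $C_5$ is large.
For this $j$ we get $|Q_j^2|=O(|Q_j|)$.
By Theorem~\ref{res: BGT}, $Q_j$ is covered by $n=O(1)$ left cosets of a finite-by-nilpotent subgroup $E$.
We take $C_5\geq n$.
As $Q_j$ contains $a^i$ and $b^i$ for $0\leq i\leq n$, the group $E$ contains non-trivial powers of $a$ and of $b$.
These two powers generate a virtually nilpotent group without $\Z^2$, that is, a virtually cyclic group.
Hence $\langle a\rangle$ and $\langle b\rangle$ are commensurable.
\end{proof}

\begin{theo}\label{res: cyclic}
Assume that the edge groups are virtually cyclic and that the vertex groups are lacunary hyperbolic.
There exists $C$ such that if $\delta\geq1$ and $h(R)\leq\delta$, then $h_G(R/C\delta^2)\leq C\delta^2\log(2\delta)$.
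In particular, $G$ is lacunary hyperbolic if $h(R_k)\leq R_k^\alpha$ for some $\alpha<1/4$ and some sequence $R_k\to\infty$.
\end{theo}

\begin{proof}
Lacunary hyperbolic groups do not contain $\Z^2$ \cite[Corollary~3.21]{OOS}, and we may assume that $\delta$ is larger than any given constant.
In a truncation, let $(x_i),(y_i)$ be $\rho_1$-sections over $v_0,\dots,v_m$.
For $0<i<m$, quasi-convexity shows that $[x_i,y_i]$ lies $O(\delta)$-close to the images of both adjacent edge graphs.
If $d(x_0,y_0)$ exceeds a suitable multiple of $\delta^2$, then by \eqref{eqn: linked} all these geodesics are long enough for Lemma~\ref{res: margulis}.
The stabilizers of the $m$ edges are then infinite and commensurable.
So their intersection is infinite, contrary to acylindricity.

Thus Proposition~\ref{res: short hallways} applies with $N=O(\delta^2)$.
For the last assertion, take $\delta=R_k^\alpha$ (we may assume $\alpha>0$) and use Lemma~\ref{res: criterion}.
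\end{proof}

\section{Sharpness of the logarithmic threshold}

We now show that Theorem~\ref{res: acylindrical} fails if the lower limit is only assumed to be finite.
By Remark~\ref{rem: flaring}, the same example shows that the Bestvina--Feighn theorem becomes false if one simply replaces ``hyperbolic'' by ``lacunary hyperbolic''.

\begin{theo}\label{res: example}
There exist a finitely generated group $A$ and an HNN extension $G$ of $A$ such that:
\begin{enumerate}
\item $\liminf h_A(t)/\log t<\infty$, and in particular $A$ is lacunary hyperbolic;
\item the associated subgroups are free of rank $3$ and undistorted in $A$;
\item the segments of length $2$ in the Bass--Serre tree have trivial stabilizer;
\item $h_G(t)\geq t/4$ for all large $t$, and in particular $G$ is not lacunary hyperbolic.
\end{enumerate}
\end{theo}

\paragraph{The construction.}
The relators of $A$ are the cells of a sequence of ladders, each exponentially longer than it is wide.
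Let $s_1=20$ and $s_{k+1}=\lfloor2^{s_k}/100\rfloor$.
This sequence is increasing.
We use the eight letters $a,b,c,\bar a,\bar b,\bar c,x,y$.
If $u$ is a word in $a,b,c$, we write $\bar u$ for its copy in $\bar a,\bar b,\bar c$.

Fix $k$, and let $s=s_k$.
For $0\leq j<2^s$, let $\beta_j$ be the binary expansion of $j$ with $s$ digits, written with the letters $a,b$.
Let $w_j$ be the same expansion written with the letters $x,y$.
For $0\leq i<s_{k+1}$, put
\[
u_i=c\beta_{100i}\,c\beta_{100i+1}\cdots c\beta_{100i+99}
\qquad\text{and}\qquad
r_{k,i}=w_i\,u_i\,w_{i+1}^{-1}\,\bar u_i^{-1}.
\]
We call $u_i,\bar u_i$ the \emph{rails} of $r_{k,i}$, and $w_i,w_{i+1}$ its \emph{rungs}.
Rails have length $100(s+1)$, and $r_{k,i}$ has length $202s+200$.

Let $A$ be the group presented by all the $r_{k,i}$, and $A_k$ the group presented by the $r_{l,i}$ with $l\leq k$.
Killing $x,y$ and erasing the bars sends every relator to the trivial word.
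Hence $F=\langle a,b,c\rangle$ is free of rank $3$, and is a retract of $A$ and of each $A_k$.
The same holds for $\bar F=\langle\bar a,\bar b,\bar c\rangle$.
We define
\[
G=\langle A,\tau\mid\tau f\tau^{-1}=\bar f,\ f\in F\rangle .
\]

\begin{lemm}\label{res: pieces}
The pieces of $r_{k,i}$ have length at most $5s_k+2$.
In particular the presentation of $A$ satisfies $C'(1/40)$, and no relator is a proper power.
\end{lemm}

\begin{proof}
A cyclic subword of $r_{k,i}^{\pm1}$ of length at least $5s_k+3$ contains $2s_k+2$ consecutive letters of a rail.
So it contains a word $c\beta_jc$, or its barred copy, or the inverse of one of these.
This word determines $k$ through its length, and then $j$.
It therefore occurs at only one place in the relators and their inverses.
\end{proof}

The other ingredient is the following.

\begin{prop}\label{res: malnormal}
The subgroups $F$ and $\bar F$ are malnormal in $A$, and no non-trivial element of $F$ is conjugate into $\bar F$.
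\end{prop}

We postpone its proof and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{res: example}]
Retracts are undistorted, which gives the second assertion.
By Proposition~\ref{res: malnormal}, two distinct edges with a common vertex have stabilizers that intersect trivially.
This is the third assertion.

\medskip
By Strebel's classification of geodesic triangles \cite{Str}, the hyperbolicity constant of a finite $C'(1/6)$ presentation is at most a fixed multiple of the length of its longest relator.
So $A_k$ is $O(s_k)$-hyperbolic.
The remaining relators have length greater than $200s_{k+1}$.
By Dehn's algorithm \cite[Section~V.4]{LS}, a word of length at most $100s_{k+1}$ that is trivial in $A$ is trivial in $A_k$.
Quadruples of diameter at most $s_{k+1}$ thus lift isometrically to $A_k$, and
\[
h_A(s_{k+1})=O(s_k)=O(\log s_{k+1}).
\]

\medskip
It remains to find large flat squares in $G$.
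Fix $k$, and let $s=s_k$ and $g_i=\tau^{-1}w_i$.
The relation $r_{k,i}=1$ reads $w_iu_i=\tau u_i\tau^{-1}w_{i+1}$, that is, $g_iu_i=u_ig_{i+1}$.
For $1\leq j\leq s_{k+1}$, put $U=u_0\cdots u_{j-1}$ and $\ell=100(s+1)j$.
Then $g_0U=Ug_j$.
Consider the four points
\[
1,\qquad U,\qquad Ug_j^{100j}=g_0^{100j}U,\qquad g_0^{100j}.
\]
In this cyclic order, consecutive points are at distance at most $\ell$.

Define a homomorphism $G\to\Z^2$ by sending $a,b,c,\bar a,\bar b,\bar c$ to $(1,0)$, the letters $x,y$ to $(0,1)$, and $\tau$ to $(0,-1)$.
It is $1$-Lipschitz for the $\ell^1$-norm, and maps our four points to $(0,0)$, $(\ell,0)$, $(\ell,\ell)$ and $(0,\ell)$.
So both diagonals have length $2\ell$, and $h_G(2\ell)\geq\ell$.

Given $t\geq200(s_1+1)$, choose $k$ with $200(s_k+1)\leq t<200(s_{k+1}+1)$, and let $j=\lfloor t/200(s_k+1)\rfloor$.
Then $1\leq j\leq s_{k+1}$ and $t/2\leq2\ell\leq t$.
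Hence $h_G(t)\geq t/4$.
\end{proof}

For Proposition~\ref{res: malnormal} we use the structure of annular diagrams.
As usual, vertices of valence two are erased, so that the interior edges of a reduced diagram are labeled by pieces.

\begin{theo}[{Lyndon--Schupp \cite[Lemma~V.5.2, Theorems~V.5.3 and V.5.5]{LS}}]\label{res: annuli}
Consider a $C'(1/6)$ presentation and two cyclically reduced words, no cyclic conjugate of which contains more than half of a relator.
Assume that they represent non-trivial conjugate elements, but are not conjugate in the free group.
Then they label the boundary components of a reduced annular diagram with at least one face, and one of the following holds.
\begin{enumerate}
\item No face has edges on both boundary components, and each face has four interior edges.
\item Each face has edges on both boundary components, and at most two interior edges.
\end{enumerate}
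\end{theo}

\begin{proof}[Proof of Proposition~\ref{res: malnormal}]
Let $g\in A$ conjugate $f\in F\setminus\{1\}$ into $F$.
This relation already holds in some $A_k$, which is a torsion-free hyperbolic group by Lemma~\ref{res: pieces}.
Let $\varphi\colon A_k\to F$ be the retraction.
The element $\varphi(g)^{-1}g$ lies in the centralizer of $f$, which is an infinite cyclic group $\langle f_0\rangle$.
Write $f=f_0^n$.
Then $\varphi(f_0)^n=f$, so $\varphi(f_0)$ belongs to $\langle f_0\rangle$ and equals $f_0$.
Thus $f_0\in F$, and $g\in F$.
The argument for $\bar F$ is the same.

\medskip
Assume now that a non-trivial cyclically reduced word in $a,b,c$ is conjugate in $A$ to a cyclically reduced word in $\bar a,\bar b,\bar c$.
A rail is less than half of a relator, so Theorem~\ref{res: annuli} applies.
In the first case, each face has a whole rail covered by four pieces, which contradicts Lemma~\ref{res: pieces}.

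In the second case, the two rungs of a face are covered by its interior edges, since $x$ and $y$ do not occur on the boundary.
A piece is too short to meet both rungs.
So each rung lies entirely in one interior edge.
Applying this on both sides of that edge, we see that each rung is glued to a whole rung.

Fix $k$ such that some face is labeled by a relator $r_{k,i}$, and choose such a face with $i$ maximal.
Its rung $w_{i+1}$ is a rung of $r_{k,i}$ and possibly of $r_{k,i+1}$, and of no other relator.
By maximality, it is glued to a face labeled by $r_{k,i}$.
Since $w_i\neq w_{i+1}$, this is a different face, and the rung occupies the same position in both.
These two faces cancel, which contradicts the fact that the diagram is reduced.
\end{proof}

\begin{rema}
In this example the $k$-th ladder is a hallway of thinness $O(s_k)$ and girth about $2^{s_k}$.
So the exponential bound on $N$ in the proof of Theorem~\ref{res: acylindrical} is attained, and Lemma~\ref{res: margulis} does not extend to free edge groups.
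\end{rema}

\begin{thebibliography}{99}

\bibitem{BF} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101. Addendum and correction, ibid. 43 (1996), 783--788.

\bibitem{Bow} B.~H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014), 269--280.

\bibitem{BrF} E.~Breuillard and K.~Fujiwara, \emph{On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier 71 (2021), 317--391.

\bibitem{BGT} E.~Breuillard, B.~Green and T.~Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. 116 (2012), 115--221.

\bibitem{CDP} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{CG} R.~Coulon and V.~Guirardel, \emph{Automorphisms and endomorphisms of lacunary hyperbolic groups}, arXiv:1606.00679.

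\bibitem{GS} S.~Gou\"ezel and V.~Shchur, \emph{A corrected quantitative version of the Morse lemma}, J. Funct. Anal. 277 (2019), 1258--1268.

\bibitem{Kap} I.~Kapovich, \emph{The combination theorem and quasiconvexity}, Internat. J. Algebra Comput. 11 (2001), 185--216.

\bibitem{KS} M.~Kapovich and P.~Sardar, \emph{Trees of hyperbolic spaces}, Math. Surveys Monogr. 282, Amer. Math. Soc., 2024.

\bibitem{Khan} K.~Khan, \emph{Subgroups of lacunary hyperbolic groups and free products}, arXiv:2002.08540.

\bibitem{KM} O.~Kharlampovich and A.~Myasnikov, \emph{Hyperbolic groups and free constructions}, Trans. Amer. Math. Soc. 350 (1998), 571--613.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{OOS} A.~Y. Ol'shanski\u\i, D.~V. Osin and M.~V. Sapir, \emph{Lacunary hyperbolic groups}, with an appendix by M.~Kapovich and B.~Kleiner, Geom. Topol. 13 (2009), 2051--2140.

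\bibitem{Sap} M.~V. Sapir, \emph{Some group theory problems}, Internat. J. Algebra Comput. 17 (2007), 1189--1214; arXiv:0704.2899.

\bibitem{Str} R.~Strebel, \emph{Small cancellation groups}, appendix to \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov} (\'E.~Ghys and P.~de la Harpe, eds.), Progr. Math. 83, Birkh\"auser, 1990.

\end{thebibliography}

\end{document}
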